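\documentclass[11pt, reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\res}[1]{\left\langle #1 \right\rangle}
\newcommand{\vt}{\,|\,}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gb}{\mathbf{G}}

\title{On the two-time formula for inhomogeneous polynuclear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\begin{abstract}
\noindent We give a short, self-contained proof of the formula of Johansson and Rahman for the
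two-time distribution of inhomogeneous geometric polynuclear growth, with arbitrary parameters and
initial condition. The proof follows a single determinant backwards in time, using row operations and
residues. It needs no formula for the transition probability, no summation by parts and no
Cauchy--Binet identity. The transition probability, the multi-spatial distribution and a multi-time
formula come out as by-products.
\end{abstract}
\medskip
{\footnotesize
\emph{Keywords}: last passage percolation, polynuclear growth, two-time distribution \\
\emph{AMS 2020 subject classification}: Primary 60K35, 82C23; Secondary 15A15, 30E20.
}

\section{Introduction} \label{sec:intro}

Inhomogeneous polynuclear growth, or geometric last passage percolation, is built from two sequences
$a_i, b_j \in (0,1]$ such that every product $a_ib_j$ is less than 1. Take independent weights with
$$\pr{\omega(i,j) = k} = (1-a_ib_j)(a_ib_j)^k, \quad k = 0,1,2,\ldots,$$
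and, writing $\vee$ for the maximum, set
\begin{equation} \label{eqn:G}
\Gb(m,n) = \big(\Gb(m-1,n) \vee \Gb(m,n-1)\big) + \omega(m,n) \quad \text{for}\;\; m,n \geq 1.
\end{equation}
On the boundary, $\Gb(0,n) = x_n$ for integers $x_1 \leq x_2 \leq \cdots$, and
$\Gb(m,0) = -\infty$.\footnote{This is the convention under which the formulas are derived in
\cite[\S 2.1.1]{JR}. The convention $\Gb(m,0)=0$ from the introduction of that paper gives the same
model when $x_1 \geq 0$, and in general amounts to replacing $x_n$ by $x_n \vee 0$.}
For fixed $N$, the columns $\vec{\Gb}(m) = (\Gb(m,1), \ldots, \Gb(m,N))$ form a Markov chain on
$$\W_N = \{x \in \Z^N : x_1 \leq \cdots \leq x_N\}.$$

Our purpose is to give a simpler proof of the central result of Johansson and Rahman \cite{JR}, which
is an exact formula for the joint law of $\Gb$ at two points. To state it, let
$$\pi_i(z) = \prod_{k=1}^i (z - 1/b_k), \quad \pi_0 = 1, \qquad \rho = \max_{k \leq N}\, 1/b_k.$$
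All circles are oriented counter-clockwise.

\paragraph{The two-time distribution.}
The following is Theorem 3 of \cite{JR}, where it is stated for $m<M$ and $n<N$.

\begin{thm} \label{thm:twotime}
Let $0 \leq m \leq M$, $1 \leq n \leq N$, $h, H \in \Z$ and $x \in \W_N$. For every $r > 1$,
$$\pr{\Gb(m,n) < h,\, \Gb(M,N) < H \vt \vec{\Gb}(0) = x} =
\frac{1}{2\pi\ii} \oint\limits_{|\theta|=r} d\theta\,
\frac{\det\big(\theta^{\ind{i>n}} L_1 - \theta^{-\ind{i \leq n}} L_2\big)}{\theta - 1}.$$
Here $L_1$ and $L_2$ are $N \times N$ matrices whose $(i,j)$ entries are both given by
\begin{align*}
\frac{1}{(2\pi\ii)^2} \oint\limits_{|z|=R_1} dz \oint\limits_{|w|=R_2} dw\, &
\frac{(b_iz)^{h-1-x_i}\,(b_jw)^{H-h}}{z-w}\, \frac{\pi_n(z)}{\pi_i(z)}\, \frac{\pi_{j-1}(w)}{\pi_n(w)} \\
& \times \prod_{k=1}^m \frac{1-a_kb_i}{1-a_k/z} \prod_{k=m+1}^M \frac{1-a_kb_j}{1-a_k/w},
\end{align*}
with $R_1 > R_2 > \rho$ for $L_1$ and $R_2 > R_1 > \rho$ for $L_2$.
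\end{thm}

The Fredholm determinant formula and the KPZ-scaling limits in \cite{JR} are deduced from this theorem.
We do not revisit those deductions.

\paragraph{The method.}
The proof in \cite{JR} runs forwards in time. It starts from the one-step transition determinant that
Dieker and Warren \cite{DW} obtained with the RSK correspondence. A scheme of repeated summations by parts
and the Cauchy--Binet identity give the $m$-step determinant. A product of two such determinants is then
summed over two copies of $\W_N$. This takes another scheme of summations by parts, a column by column
summation, and Cauchy--Binet once more.

We run backwards, and never multiply two determinants. To a vector $f$ of rational functions we attach a
determinant $D_f(x)$, and show three things.
\begin{enumerate}
\item The indicator $\ind{x_N < H}$ is one of the $D_f$.
\item Averaging $D_f$ over a step of the chain multiplies $f$ by an explicit factor.
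\item The product $\ind{x_n < h} D_f$ is a contour integral of determinants of the same kind.
\end{enumerate}
The third point is the main one. The reason for it is that a certain polynomial in $\theta$ is divisible by
$\theta^n$ when $x_n < h$, and has degree less than $n$ otherwise. The whole proof is contained in
\S\ref{sec:twotime}.

\paragraph{Other distribution functions.}
In \S\ref{sec:other} we read off from the same argument the transition probability of $\vec{\Gb}$ and its
multi-spatial distribution at a single time, which are Theorems 1 and 2 of \cite{JR}. We also obtain a
formula for any number of times.

We end the introduction with the earlier work that is closest to ours. The form of
Theorem~\ref{thm:twotime}, including the auxiliary variable $\theta$, is due to Johansson \cite{JoTwo} in the
homogeneous case; see \cite{JRmulti} for several times. In those papers $\theta$ counts the coordinates
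below $h$ inside a Cauchy--Binet sum. Multi-time formulas for exclusion processes were found in
\cite{BL, Liao, Liu}, also starting from sums of transition probabilities. Determinants like $D_f$ go back to
Sch\"utz \cite{Sch}, and appear for last passage models in \cite{Wa, JoMar, DW, MS}; see \cite{LT} for
more general boundaries. The relation \eqref{eqn:rows} between consecutive rows is the familiar boundary
condition of the Bethe ansatz for these models, and Lemma~\ref{lem:step} is a backward form of the known
transition formula. The idea of verifying a distribution function through the backward equation was used
for single-time Fredholm determinants in \cite{NQR, MQR}. What we have not seen elsewhere is the
degree argument of Lemma~\ref{lem:cut}, which carries a backward computation past an intermediate
constraint. No result from these papers is used below.

\section{The two-time distribution} \label{sec:twotime}

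For a rational function $g$, let $\res{g}$ be the coefficient of $z^{-1}$ in its Laurent expansion at
infinity. Equivalently, $\res{g} = \frac{1}{2\pi\ii}\oint g(z)\,dz$ over a circle that encloses all the poles.
We will repeatedly use that
\begin{equation} \label{eqn:zero}
\res{g} = 0 \quad \text{if $g$ is a polynomial, or if $g(z) = O(z^{-2})$ as $z \to \infty$.}
\end{equation}
Given a row vector $f = (f_1, \ldots, f_N)$ of rational functions and $x \in \W_N$, define
\begin{equation} \label{eqn:D}
D_f(x) = \det \left( \res{ (b_iz)^{-x_i}\, \frac{f_j(z)}{\pi_i(z)} } \right)_{1 \leq i,j \leq N}.
\end{equation}
By \eqref{eqn:zero}, row $i$ vanishes as soon as $x_i$ is large enough. Since the chain only moves upwards,
all expectations below are finite sums. For $0 \leq \ell \leq m$, define the vector $T_{(\ell,m]}f$ by
$$\big(T_{(\ell,m]}f\big)_j(z) = f_j(z) \prod_{k=\ell+1}^m \frac{1-a_kb_j}{1-a_k/z}.$$

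\subsection{Three lemmas}

\begin{lem} \label{lem:end}
Let $e_j(z) = (b_jz)^{H-1}\pi_{j-1}(z)$. Then $D_e(x) = \ind{x_N < H}$ for $x \in \W_N$.
\end{lem}

\begin{proof}
The $(i,j)$ entry is a constant multiple of $\res{z^{H-1-x_i}\pi_{j-1}/\pi_i}$. If $x_N \geq H$, then
in row $N$ the function in brackets is $O(z^{-2})$, so this row is zero. If $x_N < H$, then $x_i \leq H-1$ for
all $i$ and the function is a polynomial whenever $j > i$. So the matrix is triangular, and its diagonal entries are
$\res{(b_iz)^{H-1-x_i}/(z-1/b_i)} = 1$.
\end{proof}

\begin{lem} \label{lem:step}
For $0 \leq \ell \leq m$ and $x \in \W_N$,
$$\E{D_f(\vec{\Gb}(m)) \vt \vec{\Gb}(\ell) = x} = D_{T_{(\ell,m]}f}(x).$$
\end{lem}

\begin{proof}
By the Markov property it is enough to treat $\ell = m-1$. Put $p_i = a_mb_i$, $\omega_i = \omega(m,i)$ and
$y_i = \Gb(m,i)$, so that $y_i = (y_{i-1} \vee x_i) + \omega_i$ with $y_0 = -\infty$.
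Let $g = f/(1-a_m/z)$, and for $s \in \Z$ consider the row vectors
$$u_i(s) = \res{(b_iz)^{-s} f/\pi_i}, \qquad v_i(s) = \res{(b_iz)^{-s} g/\pi_i}.$$
The identities $f = g - (a_m/z)g$ and $(b_iz-1)/\pi_i = b_i/\pi_{i-1}$ give, respectively,
\begin{align}
u_i(s) &= v_i(s) - p_i\, v_i(s+1), \label{eqn:time} \\
v_i(s) &= v_i(s+1) + b_i (b_{i-1}/b_i)^{s+1}\, v_{i-1}(s+1) \quad \text{for}\;\; i \geq 2. \label{eqn:rows}
\end{align}

Write determinants as wedge products of their rows, and set
$$V_i(s) = v_{i+1}(s \vee x_{i+1}) \wedge \cdots \wedge v_N(s \vee x_N), \qquad V_N(s) = 1.$$
We claim that
\begin{equation} \label{eqn:shift}
v_i(s+1) \wedge V_i(s+1) = v_i(s+1) \wedge V_i(s).
\end{equation}
The two sides can differ only in the rows $k > i$ with $x_k \leq s$. Because $x$ is ordered, these rows form an
interval $i < k \leq q$, possibly empty. On the left side, rows $i, \ldots, q$ are $v_i(s+1), \ldots, v_q(s+1)$.
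For $k = q, q-1, \ldots, i+1$ in turn, add to row $k$ the multiple of row $k-1$ specified by \eqref{eqn:rows}.
This changes row $k$ into $v_k(s)$, and proves the claim.

By \eqref{eqn:time} and \eqref{eqn:shift},
$$u_i(s) \wedge V_i(s) = v_i(s) \wedge V_i(s) - p_i\, v_i(s+1) \wedge V_i(s+1).$$
Multiply by $\pr{t + \omega_i = s} = (1-p_i)p_i^{s-t}$ and sum over $s \geq t$. The right side telescopes to
$(1-p_i)\, v_i(t) \wedge V_i(t)$. For $t = y_{i-1} \vee x_i$ we have $v_i(t) \wedge V_i(t) = V_{i-1}(y_{i-1})$,
since $x_i \leq x_k$ for $k > i$. Therefore
$$\E{u_i(y_i) \wedge V_i(y_i) \vt \omega_1, \ldots, \omega_{i-1}} = (1-p_i)\, V_{i-1}(y_{i-1}).$$
Using this for $i = N, N-1, \ldots, 1$ yields
$$\E{u_1(y_1) \wedge \cdots \wedge u_N(y_N)} = \prod_{i=1}^N (1-p_i) \cdot v_1(x_1) \wedge \cdots \wedge v_N(x_N).$$
The left side is $\E{D_f(y)}$. The right side is $D_{T_{(m-1,m]}f}(x)$, once the factor $1-p_j$ is put into column $j$.
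\end{proof}

Now fix $1 \leq n \leq N$ and $h \in \Z$. By division with remainder in each component, write
\begin{equation} \label{eqn:split}
\frac{f(z)}{z^{h-1}\pi_n(z)} = P(z) + Q(z), \quad \text{with $P$ a polynomial and $Q(z) = O(z^{-1})$},
\end{equation}
and define
$$C_{n,h}(\theta) f = z^{h-1}\pi_n \cdot (P + \theta Q).$$

\begin{lem} \label{lem:cut}
For $x \in \W_N$ and $r > 1$,
$$\ind{x_n < h}\, D_f(x) = \frac{1}{2\pi\ii} \oint\limits_{|\theta|=r} d\theta\,
\frac{D_{C_{n,h}(\theta)f}(x)}{\theta^n(\theta-1)}.$$
\end{lem}

\begin{proof}
The numerator is a polynomial $\Delta(\theta)$ with $\Delta(1) = D_f(x)$. Up to the factor $b_i^{-x_i}$, its $i$-th row is
$$\res{z^{h-1-x_i}\, \frac{\pi_n}{\pi_i}\, P} + \theta \res{z^{h-1-x_i}\, \frac{\pi_n}{\pi_i}\, Q}.$$

Suppose $x_n < h$. For $i \leq n$ we have $x_i \leq h-1$, so the first bracket contains a polynomial and vanishes.
Thus $\theta^n$ divides $\Delta(\theta)$. The only pole of the integrand is at $\theta = 1$, and the integral is $\Delta(1)$.

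Suppose $x_n \geq h$. For $i \geq n$ we have $x_i \geq h$, so the function in the second bracket is $O(z^{-2})$ and
that bracket vanishes. Only the first $n-1$ rows depend on $\theta$, so $\Delta$ has degree less than $n$.
The integrand is $O(\theta^{-2})$, and the integral is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twotime}}

Start the chain from $x$ and let $f = T_{(m,M]}e$. By Lemmas \ref{lem:end} and \ref{lem:step}, the conditional probability
of $\{\Gb(M,N) < H\}$ given $\vec{\Gb}(m)$ is $D_f(\vec{\Gb}(m))$. Applying Lemma \ref{lem:cut}, and then
Lemma \ref{lem:step} again, we get
\begin{align} \nonumber
\pr{\Gb(m,n) < h,\, \Gb(M,N) < H} &= \E{\ind{\Gb(m,n) < h}\, D_f(\vec{\Gb}(m))} \\
&= \frac{1}{2\pi\ii} \oint\limits_{|\theta|=r} d\theta\,
\frac{D_{T_{(0,m]}C_{n,h}(\theta)f}(x)}{\theta^n(\theta-1)}. \label{eqn:main}
\end{align}

It remains to write out the determinant. For this $f$, the $j$-th component of \eqref{eqn:split} is
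$$\varphi_j(w) = b_j^{h-1}\, (b_jw)^{H-h}\, \frac{\pi_{j-1}(w)}{\pi_n(w)} \prod_{k=m+1}^M \frac{1-a_kb_j}{1-a_k/w}.$$
Its poles, which are also those of $Q_j$, lie in the disk $|w| \leq \rho$ because $a_k < 1/b_1$.
Expanding $1/(z-w)$ as a geometric series shows that, for $R_2 > \rho$,
$$\frac{1}{2\pi\ii} \oint\limits_{|w|=R_2} dw\, \frac{\varphi_j(w)}{z-w} =
\begin{cases} Q_j(z) & \text{if}\;\; |z| > R_2, \\ -P_j(z) & \text{if}\;\; |z| < R_2. \end{cases}$$
These are the $w$-integrals in $L_1$ and $L_2$, multiplied by $b_j^{h-1}$. Hence the $(i,j)$ entry of the determinant in
\eqref{eqn:main} is
$$\res{(b_iz)^{-x_i} z^{h-1}\, \frac{\pi_n}{\pi_i}\, (P_j + \theta Q_j) \prod_{k=1}^m \frac{1-a_kb_j}{1-a_k/z}}
= \frac{c_j}{c_i}\, \big(\theta L_1(i,j) - L_2(i,j)\big),$$
where $c_i = b_i^{h-1}\prod_{k=1}^m (1-a_kb_i)$. The factors $c_j/c_i$ cancel in the determinant.
Dividing each of the first $n$ rows by $\theta$ absorbs the factor $\theta^{-n}$ and gives the stated formula. \qed

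\section{Other distribution functions} \label{sec:other}

\subsection{Transition probability and multi-spatial distribution}

By Lemma \ref{lem:step}, any event whose indicator has the form $D_f$ has a determinant for its probability.
The next proposition recovers Theorems 1 and 2 of \cite{JR} in this way.

\begin{prop} \label{prop:single}
Let $m \geq 0$ and $x \in \W_N$.
\begin{enumerate}
\item For $y \in \W_N$,
$$\pr{\vec{\Gb}(m) = y \vt \vec{\Gb}(0) = x} =
\det\left( \res{\frac{(b_jz)^{y_j}}{z\,(b_iz)^{x_i}}\, \frac{\pi_j}{\pi_i} \prod_{k=1}^m \frac{1-a_kb_j}{1-a_k/z}} \right)_{i,j}.$$
\item For integers $h(1) \leq \cdots \leq h(N)$,
$$\pr{\Gb(m,j) < h(j) \;\text{for all}\; j \leq N \vt \vec{\Gb}(0) = x} =
\det\left( \res{\frac{(b_jz)^{h(j)-1}}{(b_iz)^{x_i}}\, \frac{\pi_{j-1}}{\pi_i} \prod_{k=1}^m \frac{1-a_kb_j}{1-a_k/z}} \right)_{i,j}.$$
\end{enumerate}
\end{prop}

Since $\Gb(m,j)$ is non-decreasing in $j$, the ordering of the $h(j)$ costs no generality. Taking $h$ constant on
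blocks gives the joint law of $\Gb(m,n_1), \ldots, \Gb(m,n_p)$ for $n_1 < \cdots < n_p = N$.

\begin{proof}
By Lemma \ref{lem:step} we may assume $m = 0$. Note that a determinant is zero if, for some $k$, its entries
vanish for all $i \leq k \leq j$, or for all $j \leq k \leq i$. Every vanishing below is an instance of \eqref{eqn:zero}.

In the first formula, the entries with $i \leq k \leq j$ vanish if $x_k < y_k$, and those with $j \leq k \leq i$ vanish
if $x_k > y_k$. If $x = y$, the entries with $i > j$ vanish and the diagonal entries are 1.

In the second formula, the entries with $j \leq k \leq i$ vanish if $x_k \geq h(k)$. If $x_k < h(k)$ for every $k$,
the entries with $j > i$ vanish and the diagonal entries are 1.
\end{proof}

\subsection{Several times}

Lemmas \ref{lem:step} and \ref{lem:cut} hold for every $f$, so they can be alternated any number of times.

\begin{prop} \label{prop:multi}
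Let $0 \leq m_1 \leq \cdots \leq m_p$, let $n_1, \ldots, n_p \in \{1, \ldots, N\}$ with $n_p = N$, and let
$h_1, \ldots, h_p \in \Z$. With $e$ as in Lemma \ref{lem:end} for $H = h_p$, set
$$F = T_{(0,m_1]}\, C_{n_1,h_1}(\theta_1)\, T_{(m_1,m_2]} \cdots C_{n_{p-1},h_{p-1}}(\theta_{p-1})\, T_{(m_{p-1},m_p]}\, e.$$
Then for $x \in \W_N$, with every integral taken over a circle $|\theta_k| = r > 1$,
$$\pr{\Gb(m_k,n_k) < h_k \;\text{for all}\; k \leq p \vt \vec{\Gb}(0) = x} =
\oint \cdots \oint D_F(x) \prod_{k=1}^{p-1} \frac{d\theta_k}{2\pi\ii\, \theta_k^{n_k}(\theta_k - 1)}.$$
\end{prop}

\begin{proof}
Write the last indicator as $D_e(\vec{\Gb}(m_p))$. For $k = p-1, \ldots, 1$, condition on the chain up to time $m_k$ using
Lemma \ref{lem:step}, and absorb the indicator of $\{\Gb(m_k,n_k) < h_k\}$ using Lemma \ref{lem:cut}.
A last use of Lemma \ref{lem:step} brings us to time 0.
\end{proof}

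\end{document}
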